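\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wE}{\widehat{E}}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\title{A single determining functional for the 2D stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known criteria for linear functionals to determine the long-time behaviour of the 2D stochastic Navier--Stokes equations require a number of functionals that grows with the Grashof number. We show that a suitable additive noise removes this requirement. In a bounded domain with no-slip boundary conditions, {\em every} non-zero linear functional is determining in probability, whatever the viscosity and the force. One Fourier coefficient, or one velocity component at one point, is enough. Moreover, finitely many values of the functional at prescribed times almost surely identify a point of the random attractor.

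The noise may be non-degenerate, or non-degenerate only in a small disc, or a single Brownian motion multiplying an explicit field with arbitrarily small support.
\end{abstract}

\section{Introduction}

Foias and Prodi \cite{FP} and Ladyzhenskaya \cite{La} discovered that two solutions of the 2D Navier--Stokes equations approach each other as soon as sufficiently many of their Fourier modes do. The same was later shown for nodes, local averages and general families of linear functionals, see \cite{JT,Ch}. In terms of the Grashof number $G$, the classical bounds on the size of such a {\em determining} family are of order $G$ for periodic flows and of order $G^2$ for no-slip flows. Two basic problems of the theory are to find the least possible size and to describe the families that attain it.

\medskip
For stochastic equations, pathwise results were obtained in \cite{BF,FL} under the assumption that the functionals converge exponentially fast. Chueshov, Duan and Schmalfu{\ss} \cite{CDS} avoided this assumption by working with convergence in probability. Their Theorem~3.9 says that, for the no-slip problem with additive noise, a family is determining if its completeness defect lies below an explicit threshold. This forces the family to have at least of order $\nu^{-4}\|f\|_{V'}^2$ members, and the threshold deteriorates when noise is added. The Foias--Prodi estimates of ergodic theory \cite{KS,GMR} likewise need a number of modes that grows with the forcing. In all these arguments the unobserved part of the solution is controlled by viscosity alone.

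\medskip
Much smaller families come from delay embedding theorems \cite{SYC,SBDH}. Kalantarov, Kostianko and Zelik \cite{KKZ} proved that, for a deterministic parabolic equation with finitely many equilibria, a {\em generic polynomial} functional of high degree is determining; see \cite{IKKZ} for the Navier--Stokes equations. They also showed that linear functionals do not suffice in their generality.

\medskip
Here we show that noise solves both problems in the setting of \cite{CDS}. Under a condition on the noise that involves neither $\nu$ nor $f$, every non-zero linear functional is determining in probability (Theorem~\ref{main}). No smallness and no genericity is required of the functional. The condition holds for all non-degenerate noises, and also for an explicit noise of rank one. Thus both the number of functionals and the rank of the noise are as small as possible. We do not treat every non-zero noise; Remark~\ref{open} says what fails and what remains open.

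\medskip
The proof regards the noise as a control acting on a {\em pair} of solutions. It draws on the saturation technique of Agrachev and Sarychev \cite{AS} (see also \cite{GHM}), on Coron's return method \cite{Cor}, and on the passage from controllability to probability through analyticity \cite{AKSS}. Localized controls combined with transport by a reference flow were used on the torus in \cite{NR,Ris}. Commutators of linearized Euler operators were used for the projective process in \cite{BP} and, for non-degenerate noise on the torus, in \cite{LLL,PR}. Those papers compute in Fourier variables. Our Lemma~\ref{strain} is a local counterpart in physical space, which can be combined with unique continuation.

\medskip
In Section~2 we prove, for abstract random dynamical systems, that a functional is determining if any two states can be told apart by it for {\em some} path of the noise. In Section~3 we verify this property for the Navier--Stokes equations.

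\section{The existence of a single determining functional}

Let $E$ be a separable Hilbert space and let $\Omega=C_0(\RR,E)$ be the space of continuous paths vanishing at $0$. Let $\PP$ be the Wiener measure for an injective trace class covariance on $E$, and let $\theta_t\om=\om(t+\cdot)-\om(t)$. All $\sigma$-algebras are completed, so that the infima over random compact sets used below are measurable. For the general theory of random dynamical systems we refer to \cite{Arn}.

Let $X\subset V\subset H$ be continuously embedded separable Hilbert spaces, with $V\subset H$ compact. We consider a cocycle $\varphi$ on $H$,
\[
\varphi(t+s,\om,a)=\varphi(t,\theta_s\om,\varphi(s,\om,a)),\qquad \varphi(0,\om,a)=a,
\]
which is defined for all $\om\in\Omega$, and such that $\varphi(t,\om,a)$ depends on $\om$ only through $\om|_{[0,t]}$. We make three assumptions.
\begin{itemize}
\item[(A1)] The map $\varphi:(0,\infty)\times\Omega\times H\to X$ is continuous. For each $t>0$ it is real analytic on $C_0([0,t],E)\times H$ and injective in $a$.
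\item[(A2)] There is a compact random set $B\subset H$, measurable with respect to $\om|_{(-\infty,0]}$, with $\EE\log^+{\rm diam}\,B<\infty$. For almost every $\om$ we have $\varphi(t,\om,B(\om))\subset B(\theta_t\om)$ for $t\ge0$, and every $a\in H$ satisfies $\varphi(t,\om,a)\in B(\theta_t\om)$ for large $t$.
\item[(A3)] There is a random variable $L\ge1$ with $\EE\log L<\infty$ such that
\[
\|\varphi(1,\om,a)-\varphi(1,\om,b)\|_V\le L(\om)\|a-b\|_H,\qquad a,b\in B(\om).
\]
\end{itemize}
The compact sets $B_k(\om)=\varphi(k,\theta_{-k}\om,B(\theta_{-k}\om))$ decrease to the {\em random attractor} $\cA(\om)=\bigcap_kB_k(\om)$, which also depends only on the past. For initial states $a,b$ we write
\[
w(t)=\varphi(t,\om,a)-\varphi(t,\om,b).
\]

The first definition is that of \cite{CDS}, with arbitrary random initial states.

\begin{definition}
A finite set $\{l_j\}\subset X'$ is determining in probability if, for any $H$-valued random variables $a,b$,
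\[
(\PP)\lim_{t\to\infty}\int_t^{t+1}\max_j|l_j(w(s))|^2ds=0
\quad\mbox{implies}\quad
(\PP)\lim_{t\to\infty}\|w(t)\|_H=0 .
\]
\end{definition}

The second definition involves no probability.

\begin{definition}
A functional $l\in X'$ is distinguishing if for every $T>0$ and all $a\ne b$ in $H$ there is a path $\om\in\Omega$ with $l(w(T))\ne0$.
\end{definition}

\begin{theorem}\label{abstract}
Assume (A1)--(A3). There is an integer $n$ such that every distinguishing functional $l\in X'$ has the following properties.
\begin{itemize}
\item[(i)] For any $0<t_1<\dots<t_n$ the map
\[
a\mapsto\big(l(\varphi(t_1,\om,a)),\dots,l(\varphi(t_n,\om,a))\big)
\]
is almost surely injective on $\cA(\om)$.
\item[(ii)] The set $\{l\}$ is determining in probability.
\item[(iii)] For almost every $\om$ the following holds for all $a,b\in H$. If $\int_t^{t+1}|l(w(s))|^2ds\to0$, then for every $\delta>0$ the set $\{t\ge0:\|w(t)\|_H\ge\delta\}$ has density zero.
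\item[(iv)] For fixed $a\ne b$ in $H$ and $t>0$ we have $l(w(t))\ne0$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
1) We bound the dimension of $\cA$ by a covering argument of the usual kind (cf.\ \cite{Deb}). We may assume that $\|\cdot\|_H\le\|\cdot\|_V$. Put $\kappa=-\log2$ where $L\le L_0$ and $\kappa=\log L$ elsewhere, and fix $L_0$ so large that $\EE\kappa<0$. A ball of radius $L_0$ in $V$ is a union of finitely many, say $M$, sets of $H$-diameter at most $1/2$.

By (A3), the image under $\varphi(1,\om,\cdot)$ of a subset of $B(\om)$ of diameter at most $r$ is therefore a union of at most $M$ sets of diameter at most $e^{\kappa(\om)}r$. Hence $B_k(\om)$ is a union of at most $M^k$ sets of diameter at most
\[
{\rm diam}\,B(\theta_{-k}\om)\,\exp\sum_{j=1}^k\kappa(\theta_{-j}\om)\le e^{k(\EE\kappa+o(1))},
\]
by the ergodic theorem. Fix $n$ with $2\log M+n\EE\kappa<0$. Then the Hausdorff measure $\mathcal H^n(\cA(\om)\times\cA(\om))$ vanishes almost surely.

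\medskip
2) Let $0=t_0<t_1<\dots<t_m$, and let $P\subset H\times H$ be a non-random compact set with $\mathcal H^m(P)=0$. For $z=(a,b)$ put $\Phi_i(z,\om)=l(w(t_i))$. We claim that, almost surely, no $z\in P$ with $a\ne b$ satisfies
\begin{equation}\label{zero}
\Phi_1(z,\om)=\dots=\Phi_m(z,\om)=0 .
\end{equation}
Let $C_i$ be the Banach space of continuous paths $[0,t_m]\to E$ that vanish on $[0,t_{i-1}]$. As the covariance is injective, $C_i$ has a countable dense subset $C_i^0$ consisting of Cameron--Martin paths.

Suppose that $a\ne b$ and that (\ref{zero}) holds. By (A1) the two states at time $t_{i-1}$ differ. Since $l$ is distinguishing, the analytic function $h\mapsto\Phi_i(z,\om+h)$ does not vanish identically on $C_i$. So some derivative of it at $h=0$, in directions from $C_i^0$, is non-zero. Choose one of lowest order. This gives $h_i\in C_i^0$ and a function $\Psi_i$, equal to $\Phi_i$ or to an iterated derivative of $\Phi_i$ in directions from $C_i^0$, such that
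\begin{equation}\label{transv}
\Psi_i(z,\om)=0,\qquad \partial_{h_i}\Psi_i(z,\om)\ne0,\qquad i=1,\dots,m .
\end{equation}
There are countably many choices of $(\Psi_i,h_i)_{i\le m}$. We fix one and show that the set $\Omega'$ of those $\om$ for which (\ref{transv}) has a solution $z\in P$ is null. This set is Borel because $P$ is compact.

The function $\Psi_i$ depends on $\om$ only through $\om|_{[0,t_i]}$, so $\partial_{h_j}\Psi_i=0$ for $j>i$. Thus the matrix $(\partial_{h_j}\Psi_i)$ is triangular, and it is invertible where (\ref{transv}) holds. Fix $\om$. By the implicit function theorem, the set of $(z,s)\in H^2\times\RR^m$ such that (\ref{transv}) holds at $(z,\om+\sum s_jh_j)$ is covered by countably many graphs of Lipschitz maps $z\mapsto s$. Since $\mathcal H^m(P)=0$, the set
\[
\Big\{s\in\RR^m:\ \om+\sum s_jh_j\in\Omega'\Big\}
\]
has Lebesgue measure zero. By Fubini's theorem $\PP(\Omega'-\sum s_jh_j)=0$ for some $s$. The Cameron--Martin theorem gives $\PP(\Omega')=0$, and the claim follows.

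\medskip
3) The claim with $m=1$ and $P=\{(a,b)\}$ is (iv). The past and the future of the noise are independent. Conditioning on the past and taking $m=n$, $P=\cA(\om)\times\cA(\om)$, we obtain (i).

\medskip
4) The function
\[
\Lambda(\om,a,b)=\int_0^1\min\{1,|l(w(s))|^2\}\,ds
\]
is continuous. For $\delta>0$ put
\[
\mu_k(\om)=\inf\{\Lambda(\om,a,b):\ a,b\in B_k(\om),\ \|a-b\|_H\ge\delta\},
\]
with $\inf\emptyset=\infty$. The sequence $\mu_k$ is non-decreasing. If its limit is zero, then by compactness $\Lambda(\om,a,b)=0$ for two distinct points of $\cA(\om)$. By (i) with $t_i=i/n$ this has probability zero. So, given $\eps>0$, there are $k$ and $c>0$ with $\PP(\mu_k\le c)<\eps$.

By (A2), for almost every $\om$ and all $a,b$, both trajectories lie in $B_k(\theta_t\om)$ for large $t$. For such $t$, the inequality $\|w(t)\|_H\ge\delta$ implies that
\[
\mu_k(\theta_t\om)\le c\qquad\mbox{or}\qquad\int_t^{t+1}\min\{1,|l(w(s))|^2\}\,ds>c .
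\]
For each $t$ the first alternative has probability less than $\eps$, which proves (ii). By the ergodic theorem it holds, almost surely, on a set of times of density less than $\eps$. Letting $\eps$ and $\delta$ tend to zero along sequences, we obtain (iii).
\end{proof}

\begin{remark}
{\rm The last step shows that $\|w(t)\|_H\to0$ in probability also whenever $l(w(t))\to0$ in probability. The initial states may depend on the whole path of the noise.}
\end{remark}

\section{Application to the 2D stochastic Navier--Stokes equations}

Let $D\subset\RR^2$ be a bounded connected domain with smooth boundary. Let $\cV$ be the space of smooth solenoidal fields with compact support in $D$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. We denote by $\Pi$ the orthogonal projector onto $H$ and put $A=-\Pi\Delta$, $N(u)=\Pi(u\cdot\nabla)u$. We study the equation
\begin{equation}\label{nse}
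du+(\nu Au+N(u))\,dt=f\,dt+dW .
\end{equation}
As in \cite{CDS}, $\nu>0$, $f\in H$, and $W$ is a Wiener process in $D(A)$ with trace class covariance $Q$. We assume $Q\ne0$, let $E$ be the closure of the range of $Q$ in $D(A)$, and take $W(t)=\om(t)$.

We fix $\alpha\in[1/2,1)$ and put $X=D(A^\alpha)$. Then $X'$ contains $V'$ and, if $\alpha>1/2$, the values of the velocity components at points of $D$. We also use the notation $H_j=H\cap H^j(D)^2$, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and
\[
K_\xi y=\Pi\big((\xi\cdot\nabla)y+(y\cdot\nabla)\xi\big),\qquad e(p)=\tfrac12(\nabla p+\nabla p^{T}).
\]
Integration by parts gives
\begin{equation}\label{parts}
(p,K_\xi y)_H=-2\int_D\xi\cdot e(p)y\,dx,\qquad p\in V,\ \xi\in D(A),\ y\in H_1 .
\end{equation}

\begin{lemma}\label{rds}
Equation (\ref{nse}) generates a cocycle $\varphi$ satisfying (A1)--(A3). If $t_k\to t>0$ and $a_k\to a$ weakly in $H$, then $\varphi(t_k,\om,a_k)\to\varphi(t,\om,a)$ in $X$.
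\end{lemma}

\begin{proof}
These facts are standard (see \cite{CF,KS,Tem}), and we recall the reasons. The function $y=u-\om$ solves
\[
y_t+\nu Ay=f-\nu A\om-N(y+\om).
\]
This equation is polynomial in $(y,\om)$, and its linearization is uniquely solvable in the class
\[
y\in L^2(V),\quad y_t\in L^2(V'),\quad \sqrt t\,y\in L^2(D(A)),\quad\sqrt t\,y_t\in L^2(H).
\]
By the analytic implicit function theorem, $u\in C([t/2,t];V)$ depends analytically on $(\om,a)$. Since $N$ maps $V$ into $D(A^{-\eps})$ for every $\eps>0$, Duhamel's formula gives continuity and analyticity with values in $X$.

The difference of two solutions $u,v$ satisfies $w_t+\nu Aw+K_mw=0$ with $m=(u+v)/2$, and $\|K_mw\|_H\le C\|Am\|_H\|w\|_V$. So injectivity follows from backward uniqueness \cite[Ch.~III, \S6]{Tem}. If $a_k\to a$ weakly, then the solutions converge in $L^2_{loc}([0,\infty);H)$ by the Aubin--Lions lemma. Together with (A1) this gives the last assertion.

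By \cite[Lemmas 3.2 and 3.3]{CDS} there is a compact, forward invariant, absorbing set $B$ contained in a ball of $H$ about the origin whose radius $\varrho$ satisfies $\EE\varrho^8<\infty$. It is built from the past of the noise. Absorption comes from a pathwise comparison, which applies to all initial states at once. This is (A2).

To check (A3), let $M=1+\sup_{[0,1]}\|A\om\|_H$. The bound $|((y\cdot\nabla)\om,y)_H|\le CM\|y\|_H^{3/2}\|y\|_V^{1/2}$ gives, for solutions starting in $B(\om)$,
\[
\sup_{[0,1]}\|u\|_H^2+\int_0^1\|u\|_V^2\,dt\le I:=C(1+\varrho^2)\exp(CM^{4/3}).
\]
Here $\EE I^2<\infty$ by Fernique's theorem. From
\[
\frac d{dt}\|y\|_V^2\le C(1+\|u\|_H^2\|u\|_V^2)(\|y\|_V^2+M^2)
\]
and the uniform Gronwall lemma we get $\sup_{[1/2,1]}\|u\|_V\le e^{CI^2}$. Finally,
\[
\int_0^1\|w\|_V^2\,dt\le e^{CI}\|w(0)\|_H^2,\qquad\frac d{dt}\|w\|_V^2\le C\|m\|_V^4\|w\|_V^2 .
\]
Integrating the second inequality over $[s,1]$ and averaging over $s\in[1/2,1]$, we obtain (A3) with $L=e^{CI^2}$.
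\end{proof}

Our condition on the noise is expressed through the Euler equations. An {\em Euler path} is a smooth solenoidal field $\xi(\tau,x)$, $0\le\tau\le S$, which vanishes outside a fixed compact subset of $D$ and solves $\xi_\tau+N(\xi)=0$. A field $R\in\cV$ is {\em steady} if $N(R)=0$. We have
\begin{equation}\label{lie}
K_\xi y=\big((\xi\cdot\nabla)y-(y\cdot\nabla)\xi\big)+2\Pi(y\cdot\nabla)\xi .
\end{equation}
The first term generates the transport of vector fields by the flow of $\xi$, which preserves $\cV$ and every $H_j$. The second term is bounded on every $H_j$. Hence the linearized Euler equation $Y_\tau+K_\xi Y=0$ is well posed in $H_j$, $j\ge0$, in both directions of time. We denote its propagator by $J(\tau,\sigma)$.

Bounded $H$-valued weak solutions of this equation, with test functions in $\cV$, are unique. Indeed, if $\phi(\tau)\in\cV$ is transported by $\xi$, then
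\[
\frac d{d\tau}(Y,\phi)_H=(Y,(\phi\cdot\nabla)\xi)_{L^2}-((Y\cdot\nabla)\xi,\phi)_{L^2}.
\]
So $Y(0)=0$ implies $\|Y(\tau)\|_H\le C\int_0^\tau\|Y\|_H$, and $Y=0$.

Let $\wE$ be the smallest closed subspace $F\subset H$ that contains $E$ and has the following property:
\begin{equation}\label{stable}
\xi\mbox{ an Euler path},\ \ \xi(0),\xi(S)\in F\quad\Longrightarrow\quad J(S,\sigma)F\subset F\ \mbox{ for }0\le\sigma\le S .
\end{equation}
In particular, if $R\in\wE$ is steady, then
\begin{equation}\label{steady}
e^{-\tau K_R}\wE\subset\wE\quad(\tau\in\RR),\qquad K_R(\wE\cap\cV)\subset\wE .
\end{equation}
For an open disc $O\subset D$ put
\[
\cV_0(O)=\Big\{\nabla^\perp\psi:\ \psi\in C_c^\infty(O),\ \int\psi\,dx=0\Big\}.
\]
We impose the following condition, which involves neither $\nu$ nor $f$:
\begin{itemize}
\item[(N)] there is a disc $O\subset D$ with $\cV_0(O)\subset\wE$.
\end{itemize}

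Condition (N) clearly holds if $Q$ is injective. We now show that one forced direction can suffice. Fix $h\in C^\infty([0,\infty))$ with $h=1$ on $[0,1/2]$, $h>0$ on $[0,1)$ and $h=0$ on $[1,\infty)$. Define the {\em vortex}
\[
\rho_{c,r}(x)=h(|x-c|/r)\,(x-c)^\perp ,
\]
and call the disc $|x-c|<r/2$ its {\em core}. With $c(\beta)=(\cos\beta,\sin\beta)$ we put
\[
g_*=\rho_{0,3}+\rho_{c(0),1/5}+\rho_{c(\pi/4),1/100}.
\]

\begin{lemma}\label{rankone}
Let the closed disc with centre $x_0$ and radius $3r$ lie in $D$, and let $g(x)=g_*((x-x_0)/r)$. If $g\in E$, then (N) holds.
\end{lemma}

\begin{proof}
The definition of $\wE$ is invariant under translations and dilations, so we may assume that $g=g_*$. We use three facts.
\begin{itemize}
\item A linear combination of vortices with disjoint supports is steady.
\item $K_\xi y=0$ if $\xi$ and $y$ have disjoint supports.
\item If $y\in\cV$ is supported in the core of $\rho=\rho_{c,r}$, then $e^{-\tau K_\rho}y$ is the field $y$ rotated about $c$ through the angle $\tau$.
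\end{itemize}
The last fact follows from (\ref{lie}), because $(y\cdot\nabla)\rho=y^\perp$ is a gradient. We write
\[
R=\rho_{0,3},\quad G_x=\rho_{x,1/5},\quad\gamma_x=\rho_{x,1/100},\quad\zeta_\beta=G_{c(\beta)}+\gamma_{c(\beta+\pi/4)},
\]
and a dot denotes the derivative in $\beta$. Each $\zeta_\beta$ is steady and is supported in the core of $R$. Hence
\[
K_R\zeta_\beta=-\dot\zeta_\beta,\qquad K_R\dot\zeta_\beta=-\ddot\zeta_\beta,\qquad K_{\zeta_\beta}\zeta_\beta=K_{\zeta_\beta}\dot\zeta_\beta=0 .
\]

1) Suppose that $R+\zeta_\beta\in\wE$; this is true for $\beta=0$. Then $\xi(\tau)=R+\zeta_{\beta+\tau}$, $0\le\tau\le2\pi$, is an Euler path with both ends in $\wE$. Let $\sigma=0$, or let $\sigma$ be close to $\pi$. In both cases $K_{\zeta_{\beta+\tau}}\zeta_{\beta+\tau-\sigma}=0$. The relations above show that
\[
Y(\tau)=R+\zeta_{\beta+\tau-\sigma}+(\tau-\sigma)\dot\zeta_{\beta+\tau}
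\]
solves $Y_\tau+K_\xi Y=0$, and $Y(\sigma)=R+\zeta_\beta$. By (\ref{stable}),
\[
R+\zeta_{\beta-\sigma}+(2\pi-\sigma)\dot\zeta_\beta\in\wE .
\]
The case $\sigma=0$ gives $\dot\zeta_\beta\in\wE$. Hence $R+\zeta_{\beta-\sigma}\in\wE$ for all $\sigma$ in a fixed interval around $\pi$. By iteration we reach every angle. Thus $\zeta_\beta-\zeta_{\beta'}\in\wE$ for all $\beta,\beta'$.

\medskip
2) Fix $\beta$, and let $x=c(\beta')$ satisfy $|x-c(\beta)|\le1/20$. Put
\[
U=\zeta_\beta-\zeta_{\beta+\pi},\qquad y=\zeta_{\beta'-\pi/4}-\zeta_{\beta+\pi/2}.
\]
Both fields lie in $\wE$. Points of the unit circle an angle $\pi/4$ apart are at distance more than $3/4$, so $U$ is steady. Of the four vortices in $y$, the vortex $\gamma_x$ lies in the core of $G_{c(\beta)}$, and the other three do not meet the support of $U$. By (\ref{steady}),
\[
e^{-\tau K_U}y-y=\gamma_{x'}-\gamma_x\in\wE,
\]
where $x'$ is the point $x$ rotated about $c(\beta)$ through the angle $\tau$.

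Let $p\in H$ be orthogonal to $\wE$. We have shown that the smooth function $\Phi(x)=(p,\gamma_x)_H$ is constant on every circle of radius at most $1/20$ centred on the unit circle. Let $x$ lie in the annulus $\mathcal N=\{\,||x|-1|<1/20\}$. Then $\nabla\Phi(x)\cdot(x-c)^\perp=0$ for all $c$ in an arc of the unit circle, so $\nabla\Phi(x)=0$. Hence $\Phi$ is constant on $\mathcal N$. As $p$ was arbitrary, $\gamma_x-\gamma_{x'}\in\wE$ for all $x,x'\in\mathcal N$.

\medskip
3) Let $x,x'$ be at distance less than $1/20$ from $c(0)$. We apply (\ref{steady}) to the steady field $\gamma_x-\gamma_{c(\pi/2)}$ and to $\gamma_{x'}-\gamma_{c(-\pi/2)}$, and find that $K_{\gamma_x}\gamma_{x'}\in\wE$. Let $p\perp\wE$, and let $p_\eps$ be its mollification at a scale $\eps<1/100$. Integrating by parts and averaging over translations, we get
\[
\int\gamma_x\cdot e(p_\eps)\gamma_{x'}=0\qquad\mbox{if}\quad|x-c(0)|,\ |x'-c(0)|<1/25 .
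\]
Let $O$ be the disc with centre $c(0)$ and radius $1/100$. Take $x=z+tk$ and $x'=z-tk$, where $z\in O$, $|k|=1$ and $0<t<1/100$. Divide the identity by the positive number
\[
\int h(100|z'-x|)\,h(100|z'-x'|)\,dz'
\]
and let $t\uparrow1/100$. The intersection of the two supports shrinks to $z$, and we obtain $k^\perp\cdot e(p_\eps)(z)k^\perp=0$. Thus $e(p)=0$ in $O$, that is, $p$ is a rigid motion there. Rigid motions have constant curl, so they are orthogonal to $\cV_0(O)$. Therefore $\cV_0(O)\subset\wE$.
\end{proof}

We now fix $l\in X'$ and study the pairs that it fails to distinguish. For $T>0$ let
\[
Z_T=\{(a,b)\in H\times H:\ l(\varphi(T,\om,a))=l(\varphi(T,\om,b))\mbox{ for all }\om\in\Omega\}.
\]
The cocycle property and Lemma~\ref{rds} give two facts.
\begin{itemize}
\item[(Z1)] If $(a,b)\in Z_T$ and $0\le t<T$, then $(\varphi(t,\om,a),\varphi(t,\om,b))\in Z_{T-t}$ for every $\om$.
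\item[(Z2)] If $(a_k,b_k)\in Z_{T_k}$ converge weakly to $(a,b)$ and $T_k\to T>0$, then $(a,b)\in Z_T$.
\end{itemize}
We call a map $\Gamma:H\to H$ {\em admissible} if, for every $T>0$, $(a,b)\in Z_T$ implies $(\Gamma a,\Gamma b)\in Z_T$. Compositions of admissible maps are admissible.

\begin{lemma}\label{adm}
The translation $a\mapsto a+k$ is admissible for every $k\in\wE$. If $R\in\wE$ is steady, then the flow $\Gamma^R_\tau$ of the equation $Y_\tau+K_RY+\nu AR=0$ is admissible for every $\tau\in\RR$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of $k\in H$ such that the translations by all real multiples of $k$ are admissible. By (Z2) it is a closed subspace of $H$.

Let $k\in E$, and let $\om_\delta(t)=tk/\delta$ on $[0,\delta]$. By the energy estimate, $y(t)=\varphi(t,\om_\delta,a)-\om_\delta(t)$ is bounded in $H$ on $[0,\delta]$, uniformly in $\delta\le1$. The equation then gives $(y(\delta)-a,\phi)_H=O(\delta)$ for $\phi\in\cV$. So $\varphi(\delta,\om_\delta,a)\to a+k$ weakly as $\delta\to0$. By (Z1) and (Z2), $E\subset\cE$.

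Next we check (\ref{stable}) for $\cE$. Let $\xi$ be an Euler path with both ends in $\cE$, and let $k\in\cE$ and $\sigma\in[0,S]$. For large $\lambda$ we perform the following operations on a state $a$:
\begin{itemize}
\item add $\lambda\xi(0)$, and solve (\ref{nse}) with $\om=0$ for a time $\sigma/\lambda$;
\item add $k$, and solve (\ref{nse}) with $\om=0$ for a time $(S-\sigma)/\lambda$;
\item subtract $\lambda\xi(S)$.
\end{itemize}
These operations take $Z_T$ into $Z_{T-S/\lambda}$. Write the solution as $u(t)=\lambda\xi(\lambda t)+y(\lambda t)$. Then $y(0)=a$, the function $y$ jumps by $k$ at $\tau=\sigma$, and the result of the operations is $y(S)$. For $\tau\ne\sigma$,
\[
y_\tau+K_\xi y+\nu A\xi=\lambda^{-1}(f-\nu Ay-N(y)).
\]
Therefore
\[
\frac12\frac d{d\tau}\|y\|_H^2\le\|\nabla\xi\|_{L^\infty}\|y\|_H^2+(\nu\|A\xi\|_H+\lambda^{-1}\|f\|_H)\|y\|_H ,
\]
and $y$ is bounded in $H$ uniformly in $\lambda$.

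When tested against $\phi\in\cV$, the right-hand side of the equation is $O(\lambda^{-1})$, and $(y,\phi)_H$ is uniformly Lipschitz on each side of $\sigma$. By the Arzel\`a--Ascoli theorem and uniqueness of weak solutions, $y(S)$ converges weakly to $\Gamma a+J(S,\sigma)k$ as $\lambda\to\infty$. Here $\Gamma$ is the affine map $Y(0)\mapsto Y(S)$ of the equation
\[
Y_\tau+K_\xi Y+\nu A\xi=0 .
\]
By (Z2), the map $a\mapsto\Gamma a+J(S,\sigma)k$ is admissible. In particular, so is $\Gamma$.

The reversed field $-\xi(S-\tau)$ is also an Euler path with both ends in $\cE$, and its affine map is $\Gamma^{-1}$. So $\Gamma^{-1}$ is admissible. By composition, so is the translation by $J(S,\sigma)k$. Thus $\cE$ satisfies (\ref{stable}), and $\wE\subset\cE$. The second assertion is the case $\xi=\pm R$.
\end{proof}

The next lemma turns this invariance into pointwise information.

\begin{lemma}\label{strain}
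Assume (N). Let $(a,b)\in Z_T$ with $a,b\in D(A)$. Let $p$ and $q$ be the gradients in $H$ of the function $l(\varphi(T,0,\cdot))$ at $a$ and at $b$, and suppose that $p,q\in V$. Then $e(p)=0$ almost everywhere on the set $\{x\in O:\ a(x)\ne b(x)\}$.
\end{lemma}

\begin{proof}
1) We begin with two remarks on $\cV_0(O)$. First, its steady elements span a subspace that is dense in the $C^1$ norm. Indeed, let $\psi\in C_c^\infty(O)$ have mean zero, let $z_0\in O\setminus{\rm supp}\,\psi$, and let $j_\eps$ be a radial mollifier. Then
\[
\psi*j_\eps=\int\psi(z)\big(j_\eps(\cdot-z)-j_\eps(\cdot-z_0)\big)\,dz .
\]
For small $\eps$, each difference in the integrand is the stream function of a steady element of $\cV_0(O)$.

Second, for real $\chi\in C_c^\infty(O)$ and a unit vector $k$, put
\[
\eta_\mu=(i\mu)^{-2}\,\nabla^\perp(k\cdot\nabla)\big(\chi e^{i\mu k\cdot x}\big)=\chi k^\perp e^{i\mu k\cdot x}+O(\mu^{-1}),\qquad\mu\to\infty .
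\]
The real and imaginary parts of $\eta_\mu$ lie in $\cV_0(O)$. We extend the identities below to complex fields by bilinearity.

\medskip
2) Differentiating along admissible translations, we find that $p-q\perp\wE$. By (\ref{steady}) and (\ref{parts}),
\[
\int R\cdot e(p-q)R'\,dx=0
\]
for steady $R,R'\in\cV_0(O)$, and by density for all $R,R'\in\cV_0(O)$. Take $R=\eta_\mu$, $R'=\overline{\eta_\mu}$ and let $\mu\to\infty$. This gives $\int\chi^2\,k^\perp\cdot e(p-q)k^\perp dx=0$ for all $\chi$ and $k$. Hence
\begin{equation}\label{same}
e(p)=e(q)\quad\mbox{in }O .
\end{equation}

3) Let $R,R'\in\cV_0(O)$ be steady. The flows $\Gamma^R$, $\Gamma^{R'}$ are strongly continuous affine groups on $H_0$, $H_1$ and $H_2$, and their generators are continuous from $H_{j+1}$ to $H_j$. So for $y\in H_2$ Taylor's formula gives, in $H$,
\[
\Gamma^{R'}_{-\tau}\Gamma^R_{-\tau}\Gamma^{R'}_\tau\Gamma^R_\tau\,y=y+\tau^2\mathcal C(y)+o(\tau^2),
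\]
where
\[
\mathcal C(y)=K_{R'}(K_Ry+\nu AR)-K_R(K_{R'}y+\nu AR').
\]
The composition is admissible by Lemma~\ref{adm}, so $(p,\mathcal C(a))_H=(q,\mathcal C(b))_H$. By (\ref{parts}) and (\ref{same}) we also have $(q,\mathcal C(b))_H=(p,\mathcal C(b))_H$. With $w=a-b$ it follows that $(p,K_{R'}K_Rw-K_RK_{R'}w)_H=0$, that is,
\begin{equation}\label{comm}
\int R'\cdot e(p)K_Rw\,dx=\int R\cdot e(p)K_{R'}w\,dx .
\end{equation}
Both sides are continuous in $R$ and $R'$ for the $C^1$ norm. So (\ref{comm}) holds for all $R,R'\in\cV_0(O)$.

\medskip
4) Since $w\in H^2$, we have in $L^2$
\[
\mu^{-1}\big((\eta_\mu\cdot\nabla)w+(w\cdot\nabla)\eta_\mu\big)=i(w\cdot k)\chi k^\perp e^{i\mu k\cdot x}+O(\mu^{-1}).
\]
The leading term differs by $O(\mu^{-1})$ from $\mu^{-1}\nabla^\perp((w\cdot k)\chi e^{i\mu k\cdot x})$, which is fixed by $\Pi$. So $\mu^{-1}K_{\eta_\mu}w$ has the same expansion.

Put $R=\eta_\mu$ and $R'=\overline{\eta_\mu}$ in (\ref{comm}), and divide by $\mu$. The left-hand side tends to the purely imaginary number
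\[
i\int\chi^2\,(w\cdot k)\;k^\perp\cdot e(p)k^\perp\,dx ,
\]
and the right-hand side tends to its complex conjugate. Hence this number is zero. As $\chi$ is arbitrary, at almost every point of $O$ we have
\[
(w\cdot k)\;k^\perp\cdot e(p)k^\perp=0
\]
for a countable dense set of directions $k$. Where $w\ne0$, this forces $e(p)=0$.
\end{proof}

We need the following unique continuation theorem of Fabre \cite{Fab}, which extends that of Fabre and Lebeau \cite{FaLe}; see also \cite[Theorem~2.3]{ACFKO}.

\medskip\noindent
(UC) {\em Let $I$ be a compact interval, let $c_1\in L^\infty(I\times D)^2$, and let $c_0\in C(I;L^r(D)^{2\times2})$ with $r>2$. Suppose that $y\in L^2(I;H^1(D)^2)$ and $\pi\in L^2_{loc}$ satisfy
\[
y_t-\nu\Delta y+(c_1\cdot\nabla)y+c_0y+\nabla\pi=0,\qquad{\rm div}\,y=0\qquad\mbox{in }I\times D .
\]
If $y=0$ on $I\times O_1$ for a non-empty open set $O_1\subset D$, then $y=0$ on $I\times D$.}

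\medskip\noindent
No boundary condition is required in (UC).

\begin{lemma}\label{dist}
Under (N), every non-zero $l\in X'$ is distinguishing.
\end{lemma}

\begin{proof}
Suppose that $(a,b)\in Z_T$ and $a\ne b$. We show that $l=0$. Put $u(t)=\varphi(t,0,a)$, $v(t)=\varphi(t,0,b)$ and $w=u-v$. These are solutions of the deterministic equations, so $u,v\in C((0,T];D(A))$. In particular they are continuous in $(t,x)$, and their gradients lie in $C((0,T];L^4)$. By (Z1), $(u(t),v(t))\in Z_{T-t}$ for $t<T$.

Let $p(t)$ be the gradient of $l(\varphi(T-t,0,\cdot))$ at $u(t)$. By the chain rule and (\ref{parts}), $p$ solves the adjoint linearized problem
\begin{equation}\label{adj}
-p_t-\nu\Delta p-2e(p)u+\nabla\pi=0,\qquad{\rm div}\,p=0,\qquad p|_{\partial D}=0
\end{equation}
for $0<t<T$. By parabolic regularity,
\[
p\in C((0,T);V)\cap L^2_{loc}(0,T;D(A)),\qquad p_t\in L^2_{loc}(0,T;H).
\]
The same holds for the gradient at $v(t)$. The solution of the linearized equation with value $\phi\in D(A)$ at time $t$, evaluated at time $T$, tends to $\phi$ in $X$ as $t\uparrow T$. Therefore
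\begin{equation}\label{terminal}
(p(t),\phi)_H\to l(\phi)\quad\mbox{as }t\uparrow T,\qquad\phi\in D(A).
\end{equation}

Let $0<\eps<T$. The difference $w$ satisfies the system in (UC) with $c_1=u$ and $c_0w=(w\cdot\nabla)v$. By (A1), $w(t)\ne0$ for every $t$. So $w$ does not vanish identically on $(T-\eps,T)\times O$. By continuity there are an interval $I\subset(T-\eps,T)$ and a disc $O_1\subset O$ such that $w$ has no zero in $I\times O_1$.

By Lemma~\ref{strain}, $e(p)=0$ in $I\times O_1$. Thus $p$ coincides there with a rigid motion
\[
r(t,x)=r_0(t)+r_1(t)x^\perp,\qquad r_0,r_1\in H^1(I).
\]
Taking the curl of (\ref{adj}) in $I\times O_1$, we find $r_1'=0$. Hence $r$ solves the first two equations of (\ref{adj}) in all of $I\times D$, with pressure $r_0'\cdot x$. So $y=p-r$ solves them too, and it vanishes on $I\times O_1$. Since
\[
2e(y)u=(u\cdot\nabla)y-\sum_jy_j\nabla u_j+\nabla(u\cdot y),
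\]
we may apply (UC) after reversing time. We get $p=r$ on $I\times D$. A rigid motion that vanishes on $\partial D$ is zero, so $p=0$ on $I$.

As $\eps$ is arbitrary, $p(t_k)=0$ along a sequence $t_k\uparrow T$. By (\ref{terminal}), $l$ vanishes on $D(A)$, which is dense in $X$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
Let $\nu>0$ and $f\in H$ be arbitrary, and let the noise in (\ref{nse}) satisfy (N). This is so in each of the following cases:
\begin{itemize}
\item[(a)] $Q$ is injective;
\item[(b)] the closure in $H$ of the range of $Q$ contains all fields of $\cV$ supported in some disc;
\item[(c)] $W=\eps g\,W_0+W_1$, where $\eps\ne0$, $g$ is as in Lemma~\ref{rankone}, $W_0$ is a scalar Brownian motion, and $W_1$ is an independent Wiener process in $D(A)$, possibly zero.
\end{itemize}
Then every non-zero functional $l\in X'$ is by itself determining in probability for the 2D stochastic Navier--Stokes equations (\ref{nse}), and it has all the properties (i)--(iv) of Theorem~\ref{abstract}. In particular, every finite non-empty set of linearly independent continuous functionals on $V$ is determining in probability, whatever its completeness defect.
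\end{theorem}

\begin{proof}
In cases (a) and (b), condition (N) holds because $\wE$ is closed and contains $E$. In case (c) the covariance is the sum of $\eps^2g\otimes g$ and a non-negative operator. Its kernel is therefore orthogonal to $g$, so $g\in E$ and Lemma~\ref{rankone} applies. By Lemmas~\ref{rds} and~\ref{dist}, the hypotheses of Theorem~\ref{abstract} are satisfied.
\end{proof}

\begin{remark}
{\rm The number of functionals cannot be reduced further, unless any two solutions converge to each other and no observation is needed. The rank of the noise cannot be reduced either. If $Q=0$ and there are two stationary solutions, then a functional taking the same value on both is not determining. By (c), any additive noise, including the zero noise, can be made to satisfy (N) by a perturbation of rank one with arbitrarily small amplitude and support.}
\end{remark}

\begin{remark}\label{open}
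{\rm Condition (N) cannot be replaced by $Q\ne0$ in Theorem~\ref{main}. Suppose that $D$, $f$ and all fields in $E$ are invariant under a non-trivial rotation $\Sigma$. Then $\Sigma$ commutes with the cocycle. A $\Sigma$-invariant functional does not distinguish $a$ from $\Sigma a$, so (iv) fails.

We do not know whether, for every $Q\ne0$, {\em some} single linear functional is determining. When (N) fails, our theorem does not replace the criterion of \cite{CDS}. Nor do we know whether the convergence outside a set of times of density zero in (iii) can be improved to convergence as $t\to\infty$.}
\end{remark}

\end{document}
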